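\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=2.3em,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\AS}{Amitsur--Small}
\newcommand{\cent}{\mathrm{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Characterization of the Amitsur--Small division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A division ring $D$ is \emph{\AS{}} if maximal left ideals of $D[x_1,\ldots,x_n]$ always remain maximal on contraction to fewer variables. Paran classified these rings when $D$ is finite-dimensional over its center $F$, and left the general case open. We remove the finiteness hypothesis. A noncommutative $D$ is \AS{} if and only if the eigenring of every monic irreducible polynomial in $D[x]$, other than $x-c$ with $c\in F$, is centrally algebraically closed. When $F$ is not algebraically closed, this says precisely that $D$ satisfies the central Nullstellensatz. The restriction on $F$ is exact: every algebraically closed field is the center of an \AS{} ring that is not algebraically closed. We also construct algebraically closed division rings for which contraction first fails in any prescribed number $n\ge2$ of variables, answering a question of Paran, and a locally finite \AS{} ring of infinite dimension over its center.
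\end{abstract}

\section{Introduction}

Amitsur and Small \cite{AS} showed in 1978 that, over a division ring $D$, the simple modules of the polynomial ring $D[x_1,\ldots,x_n]$ in central variables are finite-dimensional. They left open whether a maximal left ideal of this ring meets each $D[x_1,\ldots,x_m]$ in a maximal left ideal, as it does when $D$ is a field. Counterexamples appear in \cite{P1,CP}, where $D$ is called an \emph{\AS{} ring} if the answer is always positive.

After partial results in \cite{CP,CLZ}, Paran \cite{P2} settled the centrally finite case. A noncommutative centrally finite $D$ is \AS{} exactly when it is algebraically closed, that is, when it is the Hamilton algebra over a real closed field. Otherwise contraction fails in two variables. For centrally infinite $D$, a criterion was available under the assumption that $D$ is algebraically closed. Such a $D$ is \AS{} if and only if it satisfies the central Nullstellensatz \cite{P1,CP}, which by a theorem of Aryapoor \cite{Ar} means that $D$ is \emph{centrally algebraically closed}: the centralizer of each finite commuting family is algebraically closed. A general characterization is asked for in \cite[Question~1]{P1} and again in \cite{P2}, and \cite[Question~3]{P1} asks whether every algebraically closed division ring is \AS{}.

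We answer both questions. Recall that the \emph{eigenring} of an irreducible $p\in D[x]$ is the division ring $\{f\in D[x]:pf\in D[x]p\}/D[x]p$. For $p=x-a$ it is the centralizer $\cent_D(a)$.

\begin{theorem}\label{thm:main}
Let $D$ be any noncommutative division ring, with center $F$. The following are equivalent:
\begin{enumerate}
\item $D$ is \AS{};
\item the eigenring of every monic irreducible $p\in D[x]$, other than the polynomials $x-c$ with $c\in F$, is centrally algebraically closed.
\end{enumerate}
If $F$ is not algebraically closed, they are also equivalent to each of the following:
\begin{enumerate}[resume]
\item $\cent_D(a)$ is centrally algebraically closed for every $a\in D\setminus F$;
\item $D$ is centrally algebraically closed.
\end{enumerate}
\end{theorem}

One always has (iv)$\Rightarrow$(i)$\Rightarrow$(iii), and one would like to reverse these implications for every center. Our second theorem shows that both converses fail over \emph{every} center that Theorem~\ref{thm:main} excludes. It also shows that no fixed number of variables detects the \AS{} property.

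\begin{theorem}\label{thm:sharp}
Let $F$ be a field, of any characteristic.
\begin{enumerate}[label=(\alph*)]
\item If $F$ is algebraically closed and $d\ge2$, there is an \AS{} ring $D$ with center $F$ such that $D[x]$ has an irreducible polynomial of degree $d$. In particular, $D$ is not algebraically closed.
\item If $F$ is algebraically closed, there is a division ring with center $F$ that satisfies condition (iii) of Theorem~\ref{thm:main} and is not \AS{}.
\item For every $r\ge1$ there is an algebraically closed division ring $D$ with center $F$ such that the central Nullstellensatz, and hence the contraction property, holds in at most $r$ variables, while some maximal left ideal of $D[x_1,\ldots,x_{r+1}]$ has a nonmaximal contraction to $D[x_1]$.
\end{enumerate}
\end{theorem}

For algebraic division rings the criterion takes a simpler form, which contains the main theorem of \cite{P2} (Remark~\ref{rem:finite}). We call $D$ \emph{locally finite} if each finite subset generates a finite-dimensional algebra over the center.

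\begin{theorem}\label{thm:alg}
Let $D$ be noncommutative and algebraic over its center $F$. Then $D$ is \AS{} if and only if it is algebraically closed and every finite field extension of $F$ embeds in $D$ over $F$. If $D$ is locally finite, the first condition may be omitted. If $F$ is perfect, the second may be omitted, and any failure of contraction is already visible in $D[x,y]$. There exists a locally finite \AS{} ring of infinite dimension over its center.
\end{theorem}

The obstruction behind Theorem~\ref{thm:main} is a tensor of rank two in a simple module. It extends \cite[Lemma~3.2]{P2}, with eigenrings in the role of splitting fields. Most of the work goes into Theorem~\ref{thm:sharp}. We freely adjoin eigenvectors to commuting matrices, in the manner of Cohn \cite{CohnSF}, and must ensure that certain other matrices acquire no new invariant subspaces. This is the content of Proposition~\ref{prop:preserve}. Its proof combines the universal derivations of Bergman and Dicks \cite{BD}, which Schofield \cite{Sch} used to study centralizers in coproducts, with linear representations of rational elements as in \cite{CR}.

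Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:obs} establishes the eigenring obstruction. Section~\ref{sec:adjoin} studies the adjunction of one eigenvector, and Section~\ref{sec:iterate} iterates it. Section~\ref{sec:class} proves the three theorems and ends with the locally finite example.

\section{Preliminaries}\label{sec:prelim}

Modules are left modules unless stated otherwise, and $R_n=D[x_1,\ldots,x_n]$.

\subsection{The \AS{} property}

\begin{theorem}[\cite{AS}]\label{thm:AS}
Every simple $R_n$-module is finite-dimensional over $D$.
\end{theorem}

We consider the following conditions on $D$:
\begin{itemize}
\item[$(A_n)$] $M\cap R_m$ is maximal in $R_m$ for all maximal left ideals $M\subset R_n$ and $1\le m<n$;
\item[$(N_n)$] every simple $R_n$-module is one-dimensional over $D$.
\end{itemize}
Thus $D$ is \AS{} if it satisfies every $(A_n)$. The maximal left ideals of $R_n$ are the annihilators $M$ of the nonzero vectors $w$ in simple modules, and $R_m/(M\cap R_m)\cong R_mw$. So $(A_n)$ says that all these modules $R_mw$ are simple. In particular $(N_n)$ implies $(A_n)$. Letting $x_n$ act as zero shows that $(N_n)$ also implies $(N_{n-1})$.

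\subsection{The central Nullstellensatz}

We call $D$ \emph{algebraically closed} if every nonconstant polynomial in $D[x]$ has a right root. Equivalently, all irreducible polynomials are linear, which is $(N_1)$. A one-dimensional module $Dw$ is given by commuting elements $a_i\in D$ with $x_iw=a_iw$. Hence $(N_n)$ is the \emph{central Nullstellensatz} in $n$ variables: each maximal left ideal is generated by $x_1-a_1,\ldots,x_n-a_n$ for some commuting $a_i$.

\begin{theorem}[\cite{Ar}]\label{thm:Ar}
A division ring is centrally algebraically closed if and only if it satisfies $(N_n)$ for all $n$.
\end{theorem}

\subsection{Eigenrings}

A simple $D[x]$-module has the form $S=D[x]/D[x]p$ with $p$ monic and irreducible. Its endomorphism ring $\Delta_S$, acting on the right, is the eigenring of $p$. We call $S$ \emph{central} if $x$ acts as an element of the center $F$, that is, if $p=x-c$ with $c\in F$. For $p=x-a$ we write $S=S_a$. This is $D$ with $x$ acting as right multiplication by $a$, and $\Delta_{S_a}=\cent_D(a)$.

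\subsection{Tensor rings}

An $n\times n$ matrix over a ring is \emph{full} if it is not the product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix.

\begin{theorem}[{\cite[\S\S2.4, 2.6, 7.5]{CohnFIR}}]\label{thm:Cohn}
Let $Q$ be a bimodule over a division ring $D$. The tensor ring $R=D\oplus Q\oplus(Q\otimes_DQ)\oplus\cdots$ is a free ideal ring. The ring obtained by universally inverting all full matrices over $R$ is a division ring, which contains $R$ and is generated by $R$ as a division ring.
\end{theorem}

This division ring is the \emph{universal field of fractions} of $R$.

\section{The eigenring obstruction}\label{sec:obs}

In this section $D$ is noncommutative with center $F$, and $n\ge2$. An $R_n$-module has \emph{type} $S$ if, over $D[x_1]$, it is a direct sum of copies of the simple module $S$.

\begin{lemma}\label{lem:type}
Every simple $R_n$-module has a type. Those of type $S$ are the modules $S\otimes_{\Delta_S}Z$, where $Z$ is a simple $\Delta_S[x_2,\ldots,x_n]$-module. Consequently, $\Delta_S$ satisfies $(N_{n-1})$ if and only if every simple $R_n$-module of type $S$ is simple over $D[x_1]$.
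\end{lemma}

\begin{proof}
By Theorem~\ref{thm:AS}, a simple $R_n$-module $W$ contains a simple $D[x_1]$-module $S$. The sum of all copies of $S$ in $W$ is stable under every $x_i$, so it equals $W$. Hence $W\cong S\otimes_{\Delta_S}Z$ for a $\Delta_S$-space $Z$. The $D[x_1]$-endomorphisms of such a module are induced by those of $Z$, and its $D[x_1]$-submodules by the subspaces of $Z$. The assertions follow.
\end{proof}

\begin{proposition}[Eigenring obstruction]\label{prop:obs}
The following are equivalent:
\begin{enumerate}
\item $D$ satisfies $(A_n)$;
\item $M\cap D[x_1]$ is maximal for every maximal left ideal $M\subset R_n$;
\item $\Delta_S$ satisfies $(N_{n-1})$ for every noncentral simple $D[x]$-module $S$;
\item a simple $R_n$-module on which $x_1$ does not act as an element of $F$ is simple over $D[x_1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii), and Lemma~\ref{lem:type} shows that (iii) and (iv) are equivalent.

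Assume (ii). Let $S$ be a simple $D[x]$-module, put $\Delta=\Delta_S$, and suppose first that $S$ contains right $\Delta$-independent vectors $s_1,s_2$. If $\Delta$ fails $(N_{n-1})$, there is a simple $R_n$-module $S\otimes_\Delta Z$ in which $Z$ contains independent vectors $z_1,z_2$. By the density theorem,
\[
w=s_1\otimes z_1+s_2\otimes z_2
\]
generates a copy of $S\oplus S$ over $D[x_1]$. The annihilator of $w$ then violates (ii). So $\Delta$ satisfies $(N_{n-1})$.

This applies to $S_a$ for any $a\notin F$. Thus $\cent_D(a)$ is algebraically closed, and every nonconstant polynomial over $F$ has a root in $D$.

Now suppose that $S$ has dimension one over $\Delta$. All its nonzero vectors then have the same annihilator $I$, which is both a two-sided ideal and a maximal left ideal. As a two-sided ideal, $I=D[x]f$ for a monic $f\in F[x]$. If $b\in D$ is a root of $f$, then $I\subseteq D[x](x-b)$, and maximality gives $f=x-b$. So $S$ is central. This proves (iii).

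Finally assume (iv), which then holds with any variable in place of $x_1$. Let $W$ be a simple $R_n$-module, $0\ne w\in W$ and $m<n$. If some $x_i$ with $i\le m$ does not act as an element of $F$, then $W$ is simple over $D[x_i]$, and so over $R_m$. Otherwise $R_mw=Dw$. In both cases $R_mw$ is simple.
\end{proof}

\begin{proposition}\label{prop:nonclosed}
Suppose that $F$ is not algebraically closed. Then $(A_n)$ and $(N_n)$ are equivalent, and they hold if and only if $\cent_D(a)$ satisfies $(N_{n-1})$ for every $a\in D\setminus F$.
\end{proposition}

\begin{proof}
We know that $(N_n)$ implies $(A_n)$, and that $(A_n)$ implies the condition on centralizers. Assume the latter. Choose an irreducible $f\in F[y]$ of degree greater than one, and put $K=F[y]/(f)$. Since $\cent_D(a)$ is algebraically closed for $a\notin F$, the polynomial $f$ has a root $b\in D$, and $b\notin F$.

Let $S$ be a simple $D[x]$-module, and let $W$ be a simple $D[x,y]$-submodule of $S\otimes_FK$. The ring $D[y]/(f)=D\otimes_FK$ is simple Artinian and has $S_b$ as a simple module. So $W$ has type $S_b$ with respect to $y$. As $\cent_D(b)$ satisfies $(N_1)$, Lemma~\ref{lem:type} gives $\dim_DW=1$. Over $D[x]$, however, $W$ is a submodule of a direct sum of copies of $S$. Hence $\dim_DS=1$.

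Now let $W$ be a simple $R_n$-module. If all the variables act as elements of $F$, then $\dim_DW=1$. Otherwise, after renumbering, $W$ has noncentral type. We have just shown that this type is some $S_a$, and Lemma~\ref{lem:type} gives $\dim_DW=1$.
\end{proof}

\section{Adjoining an eigenvector}\label{sec:adjoin}

In this section and the next, $F$ is an arbitrary field. All division rings and fields are $F$-algebras, possibly with larger center, and $F$ acts centrally on all bimodules.

\subsection{Twists}

For a field $B$, a \emph{$(D,B)$-module} is a $D$-$B$-bimodule of finite dimension over $D$. A simple $R_n$-module is a simple $(D,L)$-module, where $L$ is the field generated by $F$ and the $x_i$ in its endomorphism ring. The two structures have the same submodules, because an injective endomorphism of a finite-dimensional space is bijective.

If $U$ is a $(D,L)$-module and $Z$ is an $(L,B)$-module, we call the $(D,B)$-module $U\otimes_LZ$ a \emph{$B$-twist} of $U$. We use three elementary facts.

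\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item A simple $(L,B)$-module is a finite field extension of $L$ containing a copy of $B$, since it is a simple module over the commutative ring $L\otimes_FB$. In particular, there are no nonzero $B$-twists when $\trdeg_FB>\trdeg_FL$.
\item Let $B\subseteq B'$ be fields, and let $Y$ be a simple $(D,B)$-submodule of a $(D,B')$-module. Then $YB'$ is a direct sum of copies of $Y$, because it is the sum of the translates $Yb\cong Y$ with $0\ne b\in B'$.
\item Let $H$ be any $L$-$B$-bimodule, and let $N\subseteq U\otimes_LH$ be a $(D,B)$-module. There is a smallest $L$-subspace $Z\subseteq H$ with $N\subseteq U\otimes_LZ$, and $Z$ is an $(L,B)$-module. Indeed, $U\otimes_L-$ preserves intersections, $Z$ is finite-dimensional because $N$ is, and minimality makes $Z$ stable under $B^\times$.
\end{enumerate}

\subsection{The extension and its derivation}

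Fix a nonzero $(D,L)$-module $U$ and an embedding $\lambda:L\to D$. Write $D_\lambda$ for $D$ with $L$ acting on the right through $\lambda$, and put
\[
Q=D_\lambda\otimes_L\Hom_D(U,D).
\]
This is a $D$-bimodule, and $Q\otimes_DX=D_\lambda\otimes_L\Hom_D(U,X)$ for every $D$-space $X$. Let $D'=D(U,\lambda)$ be the universal field of fractions of its tensor ring $R$. We write $X'=D'\otimes_DX$. The nonzero vector
\[
\tau=1\otimes\mathrm{id}_U\in Q\otimes_DU\subseteq U'
\]
satisfies $\tau l=\lambda(l)\tau$ for all $l\in L$. Thus \emph{$U'$ has a one-dimensional $(D',L)$-submodule}.

\begin{lemma}\label{lem:der}
There is a derivation $\delta:D'\to\Omega=D'\otimes_DQ\otimes_DD'$ with kernel $D$ such that $\delta(q)=1\otimes q\otimes1$ for $q\in Q$.
\end{lemma}

\begin{proof}
The rules $\delta(D)=0$ and $\delta(q)=1\otimes q\otimes1$ define a derivation on $R$. Equivalently, they define a homomorphism $r\mapsto(r,\delta r)$ into the square-zero extension $D'\oplus\Omega$. Full matrices become invertible there, so $\delta$ extends to $D'$.

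Compose $\delta$ with the bimodule map $\Omega\to D'\otimes_DD'$ given by $a\otimes q\otimes b\mapsto aq\otimes b-a\otimes qb$. The result agrees with the derivation $c\mapsto c\otimes1-1\otimes c$ on $R$, hence on $D'$. So $\delta(c)=0$ implies $c\otimes1=1\otimes c$, which forces $c\in D$.
\end{proof}

Let $X$ be a finite-dimensional $D$-space. For any $D$-space $N$ put $\Omega(N)=D'\otimes_DQ\otimes_DN$, an exact functor of $N$. Applying $\delta$ to coordinates gives a $D$-linear map $\delta:X'\to\Omega(X')$. It has kernel $X$, commutes with the endomorphisms of $X$, and satisfies $\delta(cx)=\delta(c)x+c\,\delta(x)$ for $c\in D'$. Call a $D$-subspace $N\subseteq X'$ \emph{closed} if $\delta(N)\subseteq\Omega(N)$.

\begin{lemma}\label{lem:closed}
\begin{enumerate}[label=(\alph*)]
\item A closed $D'$-subspace of $X'$ is spanned by vectors of $X$.
\item Every finite-dimensional $D$-subspace of $X'$ lies in a closed finite-dimensional $D$-subspace.
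\item Let $N\ne0$ be a closed finite-dimensional $D$-subspace, and let
\[
\mu:N\oplus(Q\otimes_DN)\longrightarrow X'
\]
be given by inclusion and multiplication. Then $\mu^{-1}(X)$ is finite-dimensional over $D$, and its image in $X$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y_1,\ldots,y_m$ be the reduced echelon basis of the subspace, relative to a basis of $X$. By closedness, $\delta(y_i)=\sum_j\omega_{ij}y_j$ with $\omega_{ij}\in\Omega$. The $\omega_{ij}$ are the pivot coordinates of $\delta(y_i)$, and these vanish since $\delta(0)=\delta(1)=0$. So $\delta(y_i)=0$ and $y_i\in X$.

(b) Consider the elements $uP^{-1}w$ of $D'$, where $u$ is a row and $w$ a column over $D$, and $P$ is a matrix with entries in $D\oplus Q$ that is invertible over $D'$. They include $D$. The matrices
\[
\begin{pmatrix}1&-q\\0&1\end{pmatrix},\quad
\begin{pmatrix}P_1&0\\0&P_2\end{pmatrix},\quad
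\begin{pmatrix}P_1&-w_1u_2\\0&P_2\end{pmatrix},\quad
\begin{pmatrix}P&w\\u&0\end{pmatrix}
\]
show that they include $Q$ and are closed under sums, products and inverses. Hence they exhaust $D'$.

Taking block sums, we see that the given subspace lies in the $D$-span of the entries of a column $y=P^{-1}w$. Here $P$ is as above, of size $s$ say, and $w$ now has entries in $X$. From $Py=w$ we get
\begin{equation}\label{eq:dy}
\delta(y)=-P^{-1}\delta(P)y.
\end{equation}
The entries of $\delta(P)$ have the form $1\otimes q\otimes1$, so this span is closed.

(c) Let $(\nu,\eta)\in\mu^{-1}(X)$, with $\eta=\sum q_i\otimes\nu_i$. Applying $\delta$ to $\nu+\sum q_i\nu_i\in X$ gives
\[
1\otimes\eta=-\delta(\nu)-\sum q_i\delta(\nu_i)\in D'\delta(N).
\]
The space $D'\delta(N)$ is finite-dimensional over $D'$, so these $\eta$ form a finite-dimensional $D$-space. This proves the first assertion.

For the second, choose $P,w,y$ for $N$ as in (b), and set
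\[
H=\{h\in D^s:hy\in N\},\qquad Y=D'HP^{-1}\subseteq(D')^s.
\]
Then $Hy=N$. For $h\in H$, the row $\theta=hP^{-1}\delta(P)$ lies in $\Omega(D^s)$, and $\theta y=-\delta(hy)\in\Omega(N)$ by \eqref{eq:dy}. Exactness of $\Omega(-)$ gives $\theta\in\Omega(H)$. Therefore
\[
\delta(hP^{-1})=-\theta P^{-1}\in\Omega(Y).
\]
By the Leibniz rule $Y$ is closed, so by (a) it is spanned by rows in $D^s$. Since $Yw=D'Hy=D'N\ne0$, there is $u\in Y\cap D^s$ with $0\ne uw\in X$. The row $uP$ lies in
\[
(D'\otimes_DH)\cap\bigl((D\oplus Q)\otimes_DD^s\bigr)=(D\oplus Q)\otimes_DH.
\]
Thus $uw=(uP)y$ belongs to $N+QN$, which is the image of $\mu$.
\end{proof}

\subsection{Preservation of submodules}

\begin{proposition}\label{prop:preserve}
Let $X$ be a $(D,B)$-module that has no composition factor in common with any $B$-twist of $U$ or of $D_\lambda$. Then every $(D',B)$-submodule of $X'$ equals $D'\otimes_DX_0$ for a submodule $X_0\subseteq X$.
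\end{proposition}

\begin{proof}
Let $\mathcal C$ be the class of $(D,B)$-modules each of whose composition factors occurs in a $B$-twist of $U$ or of $D_\lambda$. It is closed under submodules, quotients and extensions.

\emph{Step 1: $X'$ contains no nonzero member of $\mathcal C$.} Suppose that it contains one. By Lemma~\ref{lem:closed}(b), this member lies in a closed finite-dimensional $D$-subspace $N^+$. Let $N$ be the sum of all $(D,B)$-submodules of $X'$ that lie in $N^+$ and belong to $\mathcal C$. Then $0\ne N\in\mathcal C$.

We claim that $N$ is closed. Apply (T3), over $D'$, to
\[
D'\delta(N)\subseteq\Omega(X')=D'_\lambda\otimes_L\Hom_D(U,X').
\]
The smallest $L$-subspace $Z$ with $\delta(N)\subseteq D'_\lambda\otimes_LZ$ is an $(L,B)$-module. It lies in $\Hom_D(U,N^+)$ because $N^+$ is closed. The image of the evaluation map $U\otimes_LZ\to X'$ therefore lies in $N^+$ and belongs to $\mathcal C$, so it lies in $N$. Hence $Z\subseteq\Hom_D(U,N)$, proving the claim.

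By Lemma~\ref{lem:closed}(c), $\mu^{-1}(X)$ is a $(D,B)$-module. By (T3), its projection to $Q\otimes_DN=D_\lambda\otimes_L\Hom_D(U,N)$ lies in a $B$-twist of $D_\lambda$. The kernel of this projection lies in $N$. So $\mu^{-1}(X)\in\mathcal C$, and its image is a nonzero submodule of $X$ belonging to $\mathcal C$. This contradicts the hypothesis.

\emph{Step 2: every simple $(D',B)$-submodule $Y\subseteq X'$ is closed.} By the Leibniz rule, $\delta$ induces a homomorphism of $D'$-$B$-bimodules
\[
Y\longrightarrow\Omega(X'/Y)=D'_\lambda\otimes_L\Hom_D(U,X'/Y).
\]
Suppose that it is nonzero. By (T3), $Y$ embeds in a $B$-twist $D'_\lambda\otimes_LZ$. Using a composition series of $Z$ and (T1), we may assume that $Z=L'$ is a finite field extension of $L$ containing $B$.

As a $(D',L)$-module, $D'_\lambda\otimes_LL'$ is a direct sum of copies of the simple module $D'_\lambda$. Its submodule $YL'$ thus contains a copy of $D'_\lambda$, and we obtain a nonzero $(D',L')$-homomorphism $D'_\lambda\otimes_LL'\to YL'$. By (T2), composing with a suitable projection gives a nonzero $(D',B)$-homomorphism
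\[
D'_\lambda\otimes_LL'\longrightarrow Y\subseteq X'.
\]
Its restriction to $D_\lambda\otimes_LL'$ is nonzero, contrary to Step 1.

By Step 2 and Lemma~\ref{lem:closed}(a), each simple submodule of $X'$ is $D'\otimes_DY_0$ for a submodule $Y_0\subseteq X$. The proposition follows by induction on the dimension, passing to $X/Y_0$.
\end{proof}

\section{Division rings with prescribed simple modules}\label{sec:iterate}

\subsection{The iteration}

Fix a division ring $D_0$. Suppose that certain simple $(D,L)$-modules, with $D\supseteq D_0$ and $L$ finitely generated over $F$, have been declared \emph{admissible}. We require that the $(D,F)$-module $D$ be admissible, and that $L$ embed in $D_0$ whenever some $(D,L)$-module is admissible.

We build a chain of division rings from $D_0$ in rounds $1,2,3,\ldots$. At the start of a round, with current ring $D$, well-order the isomorphism classes of pairs $(L,U)$, where $L$ is finitely generated over $F$ and $U$ is a simple $(D,L)$-module. Treat these pairs in order, taking unions at limit stages. Suppose that the current ring is $\hat D$ when $(L,U)$ is reached. If $\hat U=\hat D\otimes_DU$ is simple and admissible, replace $\hat D$ by $\hat D(\hat U,\lambda)$ for some embedding $\lambda:L\to D_0$. Otherwise do nothing. Let $D_\infty$ be the union of the whole chain.

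A subspace of a finite-dimensional space is described by finitely many coefficients. So a submodule over a union of members of the chain is extended from one of those members. In particular, limit stages create no new submodules.

\begin{lemma}\label{lem:iterate}
The center of $D_\infty$ is $F$. Let $W$ be a simple $D_\infty[x_1,\ldots,x_n]$-module of dimension greater than one, and let $L$ be the field generated over $F$ by the operators $x_i$. Then $W$ is extended from a simple inadmissible $(\hat D,L)$-module, for some member $\hat D$ of the chain.
\end{lemma}

\begin{proof}
Each round includes a step with $L=F$ and $Q=\hat D\otimes_F\hat D$. The new element $1\otimes1$ commutes with no element of $\hat D\setminus F$. Hence the center is $F$.

The matrices of the $x_i$ on $W$ are defined at the start of some round, so $W$ is extended from a module $U$ treated in that round. The corresponding $\hat U$ is simple because $W$ is. If $\hat U$ were admissible, $W$ would have a one-dimensional submodule.
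\end{proof}

\subsection{Rigid modules}

For the rest of this section, $F$ is algebraically closed and $d\ge2$. Let $E$ be a field containing an algebraically closed extension of $F$ of infinite transcendence degree. Every finitely generated extension of $F$ then embeds in $E$.

Let $t$ be an indeterminate. A $(D,E)$-module $V$ of dimension $d$ is \emph{rigid} if, for every $(E,F(t))$-module $Z$, each submodule of $V\otimes_EZ$ has the form $V\otimes_EZ_0$ with $Z_0$ a submodule of $Z$. Since $F$ is algebraically closed, rigidity applies to $F(\omega)\cong F(t)$ for any element $\omega\notin F$ of an extension field.

\begin{lemma}\label{lem:start}
There is a division ring $D_0\supseteq E$ with a rigid $(D_0,E)$-module of dimension $d$.
\end{lemma}

\begin{proof}
Apply the construction of Section~\ref{sec:adjoin} to $D=E$, $L=F$ and $U=E^{d^2}$, and call the result $\tilde E$. The tensor ring $R$ is freely generated, over $E$ and with $F$ central, by the entries of a $d\times d$ matrix $g$. This matrix is full, since some homomorphism $R\to E$ sends it to the identity. So $g$ is invertible over $\tilde E$.

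For $h\in\GL_d(F)$, the automorphism of $R$ that fixes $E$ and sends $g$ to $hg$ extends to an automorphism $\sigma_h$ of $\tilde E$. Let $D_0$ be the division ring fixed by all the $\sigma_h$. For $e\in E$, the matrix $g^{-1}eg$ has entries in $D_0$. Right multiplication by these matrices makes the row space $V=D_0^d$ a $(D_0,E)$-module.

Let $Z$ be an $(E,F(t))$-module. The map $v\mapsto vg^{-1}$ on $\tilde E^d$ induces an isomorphism
\[
\tilde E\otimes_{D_0}(V\otimes_EZ)\cong\tilde E\otimes_EZ^d.
\]
Since $\sigma_h(wg)g^{-1}=\sigma_h(w)h$, it carries $\sigma_h\otimes1$ to $\sigma_h\otimes h$.

Let $X$ be a submodule of $V\otimes_EZ$. By (T1) and Proposition~\ref{prop:preserve}, $\tilde E\otimes_{D_0}X$ corresponds to $\tilde E\otimes_EW$ for a submodule $W\subseteq Z^d$. As $\tilde E\otimes_{D_0}X$ is stable under each $\sigma_h\otimes1$, the space $W$ is stable under $\GL_d(F)$, hence under $M_d(F)$. So $W=Z_0^d$ for a submodule $Z_0\subseteq Z$, and $X=V\otimes_EZ_0$.
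\end{proof}

\begin{lemma}\label{lem:related}
Let $V$ be a rigid $(D,E)$-module and $U$ a simple $(D,L)$-module. If an $F(t)$-twist of $U$ and an $F(t)$-twist of $V$ have a common composition factor, then $U$ is an $L$-twist of $V$.
\end{lemma}

\begin{proof}
By rigidity, the common factor is $V\otimes_EZ_1$ for some $Z_1$. By (T1), it occurs in $U\otimes_LL'$ for a finite extension $L'$ of $L$ containing $F(t)$. In particular $L\ne F$. It therefore occurs in some composition factor $Y$ of the $(D,L')$-module $U\otimes_LL'$. By (T2), $Y\cong V\otimes_EZ_2$ over $F(t)$, where $Z_2$ is a direct sum of copies of $Z_1$.

The graph of an endomorphism of the $(D,F(t))$-module $V\otimes_EZ_2$ is a submodule of $V\otimes_E(Z_2\oplus Z_2)$. By rigidity, the endomorphism thus comes from a unique endomorphism of $Z_2$. Hence the action of $L'$ on $Y$ comes from an action on $Z_2$.

Over $L$, the module $Y$ is a subquotient of a direct sum of copies of $U$, so it contains a copy of $U$. Choose $\omega\in L\setminus F$. Rigidity for $F(\omega)$ shows that this copy is $V\otimes_EZ_3$ for a subspace $Z_3\subseteq Z_2$, and $Z_3$ is necessarily stable under $L$.
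\end{proof}

\begin{proposition}\label{prop:prescribed}
There are a division ring $D\supseteq E$ with center $F$ and a rigid $(D,E)$-module $V$ of dimension $d$ with the following property. Every simple $R_n$-module of dimension greater than one is $V\otimes_EZ$ for a finite-dimensional simple $E[x_1,\ldots,x_n]$-module $Z$.
\end{proposition}

\begin{proof}
Start with $D_0$ and a rigid module $V_0$ from Lemma~\ref{lem:start}. Declare a simple $(\hat D,L)$-module admissible if it is not an $L$-twist of $\hat V=\hat D\otimes_{D_0}V_0$. Twists of $\hat V$ have dimension divisible by $d$, so one-dimensional modules are admissible.

Suppose that $\hat V$ is rigid and that we pass to $\hat D(\hat U,\lambda)$. Both $\hat U$ and $\hat D_\lambda$ are simple and admissible. By Lemma~\ref{lem:related}, every $F(t)$-twist of $\hat V$ satisfies the hypothesis of Proposition~\ref{prop:preserve}. So rigidity survives this step. It also survives limit stages, and hence $V=D_\infty\otimes_{D_0}V_0$ is rigid. Take $D=D_\infty$ and apply Lemma~\ref{lem:iterate}. The module $Z$ so obtained is simple because $V\otimes_EZ$ is.
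\end{proof}

\section{Classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Propositions~\ref{prop:obs} and~\ref{prop:nonclosed} for every $n\ge2$, and use Theorem~\ref{thm:Ar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
All the rings below properly contain their center $F$, so Proposition~\ref{prop:obs} applies to them. For (a) and (b), let $\Theta$ be an algebraically closed extension of $F$ of infinite transcendence degree.

(a) Take $D$ and $V$ from Proposition~\ref{prop:prescribed} with $E=\Theta$. If $x$ acts on $V$ as an element of $E\setminus F$, then rigidity makes $V$ a simple $D[x]$-module. As $\dim_DV=d$, there is an irreducible polynomial of degree $d$.

Since $E$ is algebraically closed, every simple $R_n$-module of dimension greater than one is $V$, with the $x_i$ acting as elements of $E$. It is simple over $D[x_1]$ unless $x_1$ acts as an element of $F$. Thus Proposition~\ref{prop:obs}(iv) holds for all $n$, and $D$ is \AS{}.

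(b) Take $D$ and $V$ from Proposition~\ref{prop:prescribed} with $E=\Theta(s)$, where $s$ is an indeterminate. Let $x_1,x_2$ act on $Z=E(\sqrt s)$ as $s,\sqrt s$. By rigidity for $F(s)$, the $R_2$-module $V\otimes_EZ$ is simple. Over $D[x_1]$ it is $V\oplus V$, so $(A_2)$ fails by Proposition~\ref{prop:obs}.

Now let $a\in D\setminus F$, and let $W$ be a simple $R_n$-module of type $S_a$. Then $W$ has a one-dimensional $D[x_1]$-submodule. If $W$ were of the form $V\otimes_EZ$, rigidity for $F(x_1)$ would make the dimension of this submodule divisible by $d$. Hence $\dim_DW=1$. By Lemma~\ref{lem:type} and Theorem~\ref{thm:Ar}, $\cent_D(a)$ is centrally algebraically closed.

(c) Let $t_1,\ldots,t_r,s$ be indeterminates, and put
\[
D_0=\overline{F(t_1,\ldots,t_r)}(s),\qquad X=D_0(\sqrt s),\qquad B=F(t_1,\ldots,t_r,\sqrt s).
\]
Then $X$ is a simple $(D_0,B)$-module of dimension two. Declare a simple $(\hat D,L)$-module admissible if $\trdeg_FL\le r$. Every such $L$ embeds in $D_0$. By Lemma~\ref{lem:iterate}, $D=D_\infty$ has center $F$ and satisfies $(N_r)$. In particular, it is algebraically closed.

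Since $\trdeg_FB=r+1$, (T1) shows that Proposition~\ref{prop:preserve} applies to $\hat D\otimes_{D_0}X$ at every step. So $W=D\otimes_{D_0}X$ is a simple $R_{r+1}$-module, with the variables acting as $t_1,\ldots,t_r,\sqrt s$. Over $D[x_1]$ it is $S_{t_1}\oplus S_{t_1}$, and $t_1\notin F$. Thus condition (iv) of Proposition~\ref{prop:obs} fails for $n=r+1$, and so does condition (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The field $F$ is not algebraically closed, as $D\ne F$ is algebraic over it. By Proposition~\ref{prop:nonclosed}, $D$ is \AS{} if and only if it satisfies every $(N_n)$.

For a finite extension $K/F$, the ring $D\otimes_FK$ is simple Artinian. Its simple module is one-dimensional over $D$ exactly when $K$ embeds in $D$ over $F$. Since $D\otimes_FK$ is a quotient of some $R_n$, both conditions in the theorem are necessary.

Conversely, suppose that every such $K$ embeds, and let $W$ be a simple $R_n$-module. If $D$ is algebraically closed, then $W$ has some type $S_a$ with respect to each variable, so each $x_i$ acts algebraically over $F$. The same is true if $D$ is locally finite, since matrices over $D$ are then algebraic over $F$. In either case the $x_i$ generate a finite extension $K/F$, and $W$ is a simple $D\otimes_FK$-module. Hence $\dim_DW=1$.

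If $F$ is perfect and $D$ is algebraically closed, every finite extension of $F$ has a primitive element and so embeds in $D$. Moreover, $(A_2)$ implies that $D$ is algebraically closed, by Proposition~\ref{prop:nonclosed}. So for perfect $F$, condition $(A_2)$ implies that $D$ is \AS{}. The last assertion is Example~\ref{ex:lf} below.
\end{proof}

\begin{remark}\label{rem:finite}
Let $D$ be noncommutative and centrally finite. If it satisfies $(A_2)$, it is algebraically closed by Proposition~\ref{prop:nonclosed}. By Baer's theorem \cite[Theorem~16.15]{Lam}, it is then $(-1,-1)_F$ with $F$ real closed. Conversely, this algebra contains both finite extensions of $F$, so it is \AS{} by Theorem~\ref{thm:alg}. This recovers \cite[Theorem~1.1]{P2}.
\end{remark}

It remains to construct the locally finite example. We need to embed a division algebra and a field in a common finite-dimensional division algebra, keeping the ground field central. Embeddings of this kind were studied by Rowen and Saltman \cite{RS}. We prove the form we need directly. The method of bounding an index by dimensions of representations is taken from Karpenko and Merkurjev \cite{KM}, and the cocycle argument below goes back to Tits \cite{Tits}.

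\begin{lemma}\label{lem:weights}
Let $F$ have characteristic zero, and let $A$ be a finite-dimensional central division algebra or a finite field extension of $F$. Let $U\ne0$ be an $A$-module with $\dim_FU=n$, and put $C=\End_A(U)$. Let $W$ be a finite-dimensional rational representation of the algebraic $F$-group $\GL_1(C)$ on which each scalar $c$ acts as $c^a$. Then every prime power that divides $n$ and is coprime to $a$ divides $\dim_FW$.
\end{lemma}

\begin{proof}
Suppose that $A$ is a field, so $C=M_m(A)$ and $n=m[A:F]$. Over $\overline F$, the diagonal torus has character group $\mathbb Z^n$. Its standard basis is permuted transitively by the product of the symmetric group $\mathfrak S_m$ and the Galois group, and this action preserves weight multiplicities in $W$. Every weight of $W$ has coordinate sum $a$. The sum of the weights in an orbit $O$ is a constant vector, so $n$ divides $a|O|$. Hence $n$ divides $a\dim W$.

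Suppose that $A$ is central, and let $C$ have degree $m$ and index $e$, so $n=me$. Identify $C\otimes_FK$ with $M_m(K)$ for a finite Galois splitting field $K$. As before, $m$ divides $a|O|$ for each $\mathfrak S_m$-orbit $O$ of weights of the diagonal torus on $W\otimes_FK$.

The Galois action on $C\otimes_FK$ has the form $\sigma(x)=g_\sigma x^\sigma g_\sigma^{-1}$, where $x^\sigma$ is the entrywise action. Here $g_\sigma g_\tau^\sigma=c_{\sigma,\tau}g_{\sigma\tau}$ for a cocycle $c$ representing the Brauer class $\pm[C]$. The semilinear operators $T_\sigma=g_\sigma^{-1}\sigma$ on $W\otimes_FK$ preserve each weight space and satisfy $T_\sigma T_\tau=c_{\sigma,\tau}^{-a}T_{\sigma\tau}$. Each weight space is therefore a module over the crossed product of $c^{-a}$. So its $K$-dimension is divisible by the index $e_a$ of $a[C]$, and $me_a$ divides $a\dim W$. For a prime $\ell\nmid a$, the numbers $e_a$ and $e$ have the same $\ell$-part.
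\end{proof}

\begin{lemma}\label{lem:amalgam}
Let $F$ be a countable field of characteristic zero, $A$ a finite-dimensional central division $F$-algebra, and $L/F$ a finite extension. There are a countable field $F'\supseteq F$ and a central division $F'$-algebra of degree $n=[A:F][L:F]$ containing $A$ and $L$ as $F$-subalgebras.
\end{lemma}

\begin{proof}
Put $U=A\otimes_FL$ and $G=\GL_1(\End_AU)\times\GL_1(\End_LU)$. Let $W$ be a finite-dimensional rational representation of $G$ on which each pair of equal scalars $(c,c)$ acts as $c$. Then $W$ is a direct sum of representations on which $(c_1,c_2)$ acts as $c_1^ac_2^{1-a}$ for some $a$. No prime divides both $a$ and $1-a$, so Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:div}
n\mid\dim W.
\end{equation}

Let $(\gamma_1,\gamma_2)\in G$ act on $U$ through $\gamma_1$, and on $Y=\End_F(U)^3$ by
\[
(g,X_1,X_2)\longmapsto(\gamma_1g\gamma_2^{-1},\ \gamma_1X_1\gamma_1^{-1},\ \gamma_1X_2\gamma_1^{-1}).
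\]
The group $G(F)$ is Zariski dense in $G$. Let $F'$ and $A'$ be its invariants in $F(Y)$ and in $\End_F(U)\otimes_FF(Y)$, respectively. Then $A'$ contains $A$, $gLg^{-1}$ and the generic matrices $X_1,X_2$. The natural map
\[
A'\otimes_{F'}F(Y)\longrightarrow\End_F(U)\otimes_FF(Y)
\]
is injective, because invariant vectors independent over $F'$ stay independent over $F(Y)$. It is surjective, because two generic matrices generate the matrix algebra. So $A'$ is central simple of degree $n$ over $F'$.

Let $\varepsilon\in A'$ be a nonzero idempotent, of rank $\rho$. Then
\[
N=\varepsilon\bigl(U\otimes F(Y)\bigr)\cap\bigl(U\otimes F[Y]\bigr)
\]
is a finitely generated $G$-stable $F[Y]$-module of rank $\rho$. View $F$ as the residue field at the origin of $Y$. A finite free resolution of $N$ gives
\[
\rho=\sum_i(-1)^i\dim_F\operatorname{Tor}_i^{F[Y]}(N,F).
\]
These Tor spaces are the homology of the $G$-equivariant Koszul complex $N\otimes_F\bigwedge^\bullet Y^*$, on which $(c,c)$ acts as $c$. By \eqref{eq:div}, $n$ divides $\rho$. Hence $\varepsilon=1$, and $A'$ is a division algebra.
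\end{proof}

\begin{example}[A locally finite, centrally infinite \AS{} ring]\label{ex:lf}
Start with $F_0=\mathbb Q$ and $A_0=(-1,-1)_{\mathbb Q}$. By Lemma~\ref{lem:amalgam}, we can build division algebras $A_0\subset A_1\subset\cdots$ of strictly increasing degree, with countable centers $F_0\subseteq F_1\subseteq\cdots$. At each step we may give one chosen nonconstant polynomial over the current center a root in the next algebra. By countability, we can schedule these choices so that every nonconstant polynomial over every $F_i$ is eventually treated.

The union $D=\bigcup A_i$ has center $F=\bigcup F_i$. It is the union of the subalgebras $A_iF\cong A_i\otimes_{F_i}F$, whose dimensions over $F$ are finite and unbounded. So $D$ is locally finite and centrally infinite. Every nonconstant polynomial over $F$ has a root in $D$, and $F$ has characteristic zero, so every finite extension of $F$ embeds in $D$. By the locally finite criterion proved above, $D$ is \AS{}.
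\end{example}

\begin{thebibliography}{99}
\bibitem{AS} S.~A. Amitsur and L.~W. Small, \emph{Polynomials over division rings}, Israel J. Math. 31 (1978), 353--358.
\bibitem{Ar} M. Aryapoor, \emph{The central Nullstellensatz over centrally algebraically closed division rings}, preprint.
\bibitem{BD} G.~M. Bergman and W. Dicks, \emph{Universal derivations and universal ring constructions}, Pacific J. Math. 79 (1978), 293--337.
\bibitem{CLZ} A. Chapman, I. Levin and M. Zaninelli, \emph{Cyclic division algebras of odd prime degree are never Amitsur--Small}, arXiv:2508.07451.
\bibitem{CP} A. Chapman and E. Paran, \emph{Amitsur--Small rings}, J. Algebra (2025).
\bibitem{CohnSF} P.~M. Cohn, \emph{Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.
\bibitem{CohnFIR} P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.
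\bibitem{CR} P.~M. Cohn and C. Reutenauer, \emph{A normal form in free fields}, Canad. J. Math. 46 (1994), 517--531.
\bibitem{KM} N. Karpenko and A. Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. 172 (2008), 491--508.
\bibitem{Lam} T.~Y. Lam, \emph{A First Course in Noncommutative Rings}, 2nd ed., Springer, 2001.
\bibitem{P1} E. Paran, \emph{On a problem of Amitsur and Small}, arXiv:2412.06230.
\bibitem{P2} E. Paran, \emph{Characterization of the centrally finite Amitsur--Small division rings}, arXiv:2610.04317.
\bibitem{RS} L. Rowen and D.~J. Saltman, \emph{Simultaneous embeddings of finite dimensional division algebras}, arXiv:1009.1226.
\bibitem{Sch} A.~H. Schofield, \emph{Representations of Rings over Skew Fields}, London Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.
\bibitem{Tits} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971), 196--220.
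\end{thebibliography}

\end{document}
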